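\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tet}{\operatorname{Tet}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\loc}{\mathrm{loc}}

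\begin{document}

\title[Flag Varieties in Modular Categories]{Functions on Flag Varieties in Modular Categories of Type $\GL_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schopieray's modular data of Lie type are obtained from the character theory of a finite reductive group $G$ by replacing the prime power with a real quadratic unit $\eps$. He conjectured that the algebra of functions on the flag variety of $G$ persists as an \'etale algebra. We prove this for every unitary modular category with modular data of type $\GL_r$, where $r\geq 3$ and $\eps$ is sufficiently large in terms of $r$. We also show that the local modules of this algebra are invertible, so that the category is Witt equivalent to a pointed one. The proof rests on a spectral gap for trivalent vertices, which produces a Q-system from an inequality for a single $6j$-symbol.
\end{abstract}

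\maketitle

\tableofcontents

\section{Introduction}

\'Etale algebras in a modular category describe extensions of chiral conformal field theories \cite{LR95,KO02} and generate Witt equivalence \cite{DMNO13}. By the work of B\"ockenhauer, Evans and Kawahigashi \cite{BEK99}, each of them gives a modular invariant matrix. Conversely, the modular data often point to a candidate for an \'etale algebra. To construct its multiplication one usually needs the associator, or a realization of the category in conformal field theory.

In this paper, we construct a family of \'etale algebras from the modular data alone.

Let us recall where these data come from. Izumi computed the centers of near-group and Haagerup--Izumi categories \cite{Izu01}. Evans and Gannon \cite{EG14} and Grossman and Izumi \cite{GI23} described their expected modular data by pairs of finite abelian groups with quadratic forms. Infinite families of such fusion categories were recently constructed in \cite{GSY26,Hua26,RW26}. Schopieray \cite{Sch26} recognized the two groups as the two maximal tori of $\operatorname{SL}_2$, evaluated at a real quadratic unit $\eps$, and used Deligne--Lusztig theory to define analogous data for other reductive groups. He conjectured that the algebra of functions on the flag variety has a counterpart which is an \'etale algebra \cite[Conjecture 8.11]{Sch26}. For $\GL_r$, the unipotent simple objects $[\lambda]$ are indexed by the partitions of $r$, and the candidate is $\bigoplus_\lambda \dim(\lambda)[\lambda]$. Here $\dim(\lambda)$ is the degree of the corresponding character of $S_r$.

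\begin{theorem*}[Theorems \ref{thm:flag} and \ref{thm:pointed}]
For every $r\geq 3$ there is a constant $\eps_r$ with the following property. Suppose $\cC$ is a unitary modular category with modular data of type $\GL_r(\eps)$, for any lattice and any level, where $\eps>\eps_r$. Put $n=\eps+\eps^{-1}-2$.
\begin{enumerate}
\item The object $B=\bigoplus_{\lambda\vdash r}\dim(\lambda)[\lambda]$ is a connected \'etale algebra in $\cC$.
\item The category $\cC_B^0$ of local $B$-modules is pointed of dimension $n^r$. Its twists, counted with multiplicity, are the values of the level $Q$ on the split torus $T_0$.
\item If $n$ is odd, then $\cC_B^0$ is the pointed modular category $\cC(T_0,Q)$.
\end{enumerate}
\end{theorem*}

For each $r\geq3$ this covers all but finitely many data. To our knowledge, it was not previously known for any $r\geq 3$ that these data force the existence of the algebra. The theorem does not settle the whole conjecture. We use unitarity, we do not treat small $\eps$, $r=2$ or the other Lie types, and for even $n$ we do not identify the metric group. The existence of categories with these data is a separate question, raised in \cite{Sch26}, which we do not address.

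The proof has three steps. We first construct the algebra $A=\1\oplus X$ of functions on projective space, where $X=[(r-1,1)]$. Its multiplication is the trivalent vertex that maximizes the tetrahedron. Theorem \ref{thm:criterion}, which applies to a general unitary braided fusion category, gives conditions under which this vertex is exactly associative. We then bound the modular invariant of $A$ from above, using the action of the modular group, and deduce that the unipotent objects obey Young's branching rule. Finally, we apply local induction along $A$ repeatedly and find $B$ among the components.

Several ingredients are known. The cubic identity in Section \ref{sec:gap} is a triangular prism equation in the sense of Liu, Palcoux and Ren \cite{LPR22}. The relation that it leads to is the $\operatorname{SO}(3)_q$ relation, see \cite{MPS17}. Local induction and the projection onto the center of a Frobenius algebra are taken from Fr\"ohlich, Fuchs, Runkel and Schweigert \cite{FFRS06}.

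Section \ref{sec:pre} recalls \'etale algebras and the data of type $\GL_r$. Section \ref{sec:gap} proves the gap for trivalent vertices, and Section \ref{sec:proj} applies it to projective space. Section \ref{sec:branch} computes branching rules. Section \ref{sec:flag} constructs $B$ and describes its local modules.

\section{Preliminaries}\label{sec:pre}

\subsection{Modular Categories and \'Etale Algebras}

Let $\cC$ be a unitary modular category. We write $d_U>0$ for the dimensions, $\theta$ for the twist, $c$ for the braiding, $\sS$ for the unitary $S$-matrix, and $\sT=\operatorname{diag}(\theta_U)$. Objects are regarded as vectors in the Hilbert space with orthonormal basis $\Irr(\cC)$, and $f_U$ is the coefficient of $U$ in a vector $f$. Put
\[
\alpha_U=\sS_{\1U}=\frac{d_U}{\sqrt{\dim\cC}},\qquad \alpha(f)=\sum_U f_U\alpha_U,\qquad \chi_U(f)=\frac{(\sS f)_U}{\alpha_U}.
\]
By the Verlinde formula, the $\chi_U$ are the characters of the fusion ring. If $L$ is invertible, then $\chi_U(L)$ is a root of unity, and it equals $1$ if and only if $L$ centralizes $U$.

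The Frobenius--Schur indicator $\nu_m(X)$ is the trace of the rotation on $\hom(\1,X^{\otimes m})$. For self-dual $X$, \cite[Theorem 7.5]{NS07} and the Verlinde formula give
\begin{equation}\label{eq:FS}
\nu_m(X)=\sum_U|(\sS\sT^m\sS\1)_U|^2\chi_U(X).
\end{equation}
We also use that, in any modular category, the ratio of the dimension of a simple object to any of its Galois conjugates is an algebraic unit \cite{Ost09}.

Let $A$ be a connected \'etale algebra with $\theta_A=1$. We recall the following facts from \cite{BEK99,KO02,DMNO13}. The $A$-modules form a fusion category $\cC_A$, and the free module functor $F:\cC\to\cC_A$ is a central tensor functor. The local modules form a modular category $\cC_A^0$ with positive dimensions, whose data we mark by a prime. Its \'etale algebras are the \'etale algebras over $A$ in $\cC$, with the same local modules. The functor $F$ and the inclusion of $\cC_A^0$ induce a braided equivalence
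\begin{equation}\label{eq:center}
\cC\boxtimes(\cC_A^0)^{\mathrm{rev}}\simeq\mathcal Z(\cC_A).
\end{equation}
Let $b$ be the matrix sending a local module to its underlying object. Then $b^tU=F(U)^{\loc}$ is the largest local subobject of $F(U)$, and
\[
b\,\sS'=\sS\, b,\qquad b\,\sT'=\sT\, b.
\]
Since $b\1'=A$ and $b^t\1=\1'$, it follows that
\begin{equation}\label{eq:dims}
\alpha'(b^tU)=(\sS A)_U=\alpha_U\chi_U(A),\qquad \alpha(bM)=\alpha'(M).
\end{equation}
In particular, all coefficients of $\sS A$ are non-negative.

\begin{lemma}\label{lem:norm}
The seminorm $\|b^tf\|$ is invariant under $\sS$ and $\sT$, and
\[
\|b^tf\|^2\leq\sum_U\chi_U(A)|f_U|^2 .
\]
\end{lemma}

\begin{proof}
The invariance holds because $b^t$ intertwines $\sS,\sT$ with the unitary matrices $\sS',\sT'$. Put $g=\sS^{-1}f$. The vector $b^tg$ is an orthogonal projection of $F(g)$, so
\[
\|b^tg\|^2\leq\|F(g)\|^2=\langle A\otimes g,g\rangle=\sum_U\chi_U(A)|(\sS g)_U|^2.\qedhere
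\]
\end{proof}

The next lemma is a form of the local induction of \cite{FFRS06}.

\begin{lemma}\label{lem:induction}
Suppose $C$ is an \'etale algebra in $\cC$. Then $E_A(C):=F(C)^{\loc}$ is an \'etale algebra in $\cC_A^0$. Hence it is an \'etale algebra in $\cC$, with underlying object $bb^tC$.
\end{lemma}

\begin{proof}
The $F(C)$-modules in $\cC_A$ form a semisimple module category over $\cC_A^0$. The internal endomorphism algebra of its object $F(C)$ is $F(C)^{\loc}$, which is therefore separable. The algebra $F(C)$ is commutative with respect to its half-braiding. By \eqref{eq:center}, this half-braiding restricts on local subobjects to the braiding of $\cC_A^0$.
\end{proof}

\subsection{Modular Data of Type \texorpdfstring{$\GL_r$}{GL(r)}}

We restate the construction of \cite[Section 3]{Sch26} for $\GL_r$ in terms of functions. Let $\eps>1$ be a unit of norm one in a real quadratic field, and let $I$ be a lattice in this field with $\eps I=I$. Put $\bT=(I\otimes\mathbb R)/I$. The subgroup $P\subset\bT$ fixed by $\eps$ has order $n=\eps+\eps^{-1}-2$. For $w\in S_r$, let
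\[
T_w=\{x\in\bT^r: x_{w(i)}=\eps x_i\text{ for all }i\},\qquad |T_w|=\prod_\ell(\eps^{\ell/2}-\eps^{-\ell/2})^2,
\]
where $\ell$ runs over the cycle lengths of $w$. For $w=1$ we obtain the split torus $T_0=P^r$.

A \emph{level} is an $S_r$-invariant function $Q:\bigcup_wT_w\to\bC^\times$ which is a non-degenerate quadratic form on each $T_w$. We write $\beta(x,y)=Q(x+y)/Q(x)Q(y)$. The Hilbert space of the datum consists of the $S_r$-invariant functions on the set of pairs $(w,x)$ with $x\in T_w$. Its inner product is $\frac1{r!}\sum_{w,x}f(w,x)\overline{g(w,x)}$, and
\[
(\sS f)(w,x)=\frac{\sgn(w)}{|T_w|^{1/2}}\sum_{y\in T_w}\beta(x,y)^{-1}f(w,y),\qquad(\sT f)(w,x)=Q(x)f(w,x).
\]

The simple objects, or \emph{labels}, are the following functions. Take $x\in\bigcup_wT_w$ up to permutation. Its distinct coordinates form a union of $\eps$-orbits $O$, and each point of $O$ occurs with the same multiplicity $m_O$. If $x\in T_w$, then the cycle lengths of $w$ on $\{i:x_i\in O\}$, divided by $|O|$, form a partition $\mu_O$ of $m_O$. For each family of partitions $\lambda_O\vdash m_O$ there is a label $U=[x;(\lambda_O)]$. It is supported over the orbit of $x$, and
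\[
U(w,x)=\sgn(w)\prod_O\psi^{\lambda_O'}(\mu_O),
\]
where $\psi^\lambda$ is the irreducible character of the symmetric group and $\lambda'$ is the transpose of $\lambda$. We say that $\cC$ is \emph{of type $\GL_r(\eps)$} if its modular data have this form.

A point or a label is \emph{regular} if the coordinates are distinct, and \emph{singular} otherwise. A regular point lies in a unique $T_w$. The labels $[\lambda]=[0;\lambda]$ are \emph{unipotent}, and $[\lambda](w,0)=\psi^\lambda(w)$. We thus identify their span with the class functions on $S_r$. Put
\[
\1=[(r)],\qquad X=[(r-1,1)],\qquad A=\1\oplus X.
\]
Then $A$ is the class function $\fix$, which counts fixed points.

For $y,z\in P$, let $p_i\in T_0$ have $i$-th coordinate $y$ and all other coordinates $z$, and define
\[
U_{y,z}(w,x)=\#\{i:w(i)=i,\ x=p_i\}.
\]
If $y\neq z$, this is the label over $p_1$ with partitions $(1)$ and $(r-1)$. If $y=z$, it is the sum of the labels over $p_1$ with partitions $(r)$ and $(r-1,1)$. In particular $U_{0,0}=A$.

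From now on $r\geq3$ is fixed. The symbols $O(\cdot)$, $o(\cdot)$ and $\sim$ refer to $\eps\to\infty$. They are uniform in the lattice, the level, the category and the labels. For a label $U=[x;(\lambda_O)]$, let $\delta(U)$ be $r$ minus the number of distinct coordinates of $x$, and put
\[
e(U)=\sum_O|O|\sum_i\binom{\lambda_{O,i}}2 .
\]
Let $j(U)$ be the largest part of the partitions $\lambda_s$ with $s\in P$, or $1$ if no coordinate lies in $P$. Then
\begin{equation}\label{eq:ineq}
\delta(U)\geq j(U)-1,\qquad e(U)\geq\binom{j(U)}2 .
\end{equation}
There are $O(\eps^{r-\delta})$ points, and hence labels, with a given $\delta$, because the distinct coordinates form a point of a torus for $\GL_{r-\delta}$. Since labels are bounded functions with bounded support, every entry of $\sS$ is $O(\eps^{-r/2})$.

Write $\nu\nearrow\lambda$ if $\nu$ is obtained from $\lambda$ by removing a box. With $s_\lambda$ the Schur function, put
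\[
a(\lambda)=s_{\lambda'}(\eps^{-1/2},\eps^{-3/2},\eps^{-5/2},\ldots)>0,\qquad \kappa(\lambda)=\frac1{\sqrt n}\sum_{\nu\nearrow\lambda}\frac{a(\nu)}{a(\lambda)} .
\]

\begin{lemma}\label{lem:values}
For $U=[x;(\lambda_O)]$ we have $\alpha_U\sim\eps^{-r/2-e(U)}$ and
\begin{equation}\label{eq:chi}
\chi_U(U_{y,z})=\sum_s\kappa(\lambda_s)\,\beta(p_{i(s)},x)^{-1},
\end{equation}
where $s$ runs over the distinct coordinates of $x$ in $P$, and $x_{i(s)}=s$. Moreover, $\kappa(\lambda)\sim\eps^{\lambda_1-1}$ and $\kappa((m))=1+\eps+\cdots+\eps^{m-1}$.
\end{lemma}

\begin{proof}
We use standard facts on symmetric functions \cite[Chapter I]{Mac95}. The coefficient $f_U$ is the average of $f(w,x)U(w,x)$ over those $w$ with $x\in T_w$. In this average, the $\mu_O$ are distributed as the cycle types of independent uniform permutations. The $\ell$-th power sum of $\eps^{-1/2},\eps^{-3/2},\ldots$ is $(\eps^{\ell/2}-\eps^{-\ell/2})^{-1}$. So the Frobenius formula, applied to $f=\sS\1$, gives
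\begin{equation}\label{eq:alpha}
\alpha_U=\prod_Os_{\lambda_O'}(\eps^{-|O|/2},\eps^{-3|O|/2},\ldots).
\end{equation}
The leading monomial gives $a(\lambda)\sim\eps^{-\sum_i\lambda_i^2/2}$, which proves both asymptotic statements. The value of $\kappa((m))$ follows from $a((m))=\eps^{-m^2/2}/\prod_{i\leq m}(1-\eps^{-i})$.

Next, we have
\[
(\sS U_{y,z})(w,x)=(\sS\1)(w,x)\sum_{w(i)=i}\beta(p_i,x)^{-1}.
\]
A fixed index $i$ has $x_i\in P$, and for given $x$ the value $\beta(p_i,x)$ depends only on $x_i$. The number of fixed indices with $x_i=s$ is the number of parts of $\mu_s$ equal to $1$. Inserting this number in the Frobenius formula replaces $a(\lambda_s)$ by $n^{-1/2}\sum_{\nu\nearrow\lambda_s}a(\nu)$. This proves \eqref{eq:chi}.
\end{proof}

In particular,
\begin{equation}\label{eq:bound}
|\chi_U(U_{y,z})|\leq\chi_U(A)=O(\eps^{j(U)-1}).
\end{equation}
For a regular label over $T_w$ we have $\alpha_U=|T_w|^{-1/2}$ and $\chi_U(A)=\fix(w)$. Every $U_{y,z}$ has the same dimension as $A$. The object $X$ is self-dual, $\theta_X=1$, and $d_X=\eps+\cdots+\eps^{r-1}$ is irrational.

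\section{A Gap for Trivalent Vertices}\label{sec:gap}

In this section, $\cC$ is any unitary braided fusion category, and $X$ is a simple object of dimension $d>1$. We assume that $\nu_2(X)=1$ and that the rotation acts trivially on $\hom(\1,X^{\otimes3})$, which has dimension $k\geq1$. Then planar trivalent graphs with edges labelled by $X$ can be evaluated without orienting the edges or marking the vertices.

Let $u:\1\to X\otimes X$ be the cup, so that $u^*u=d$. A vertex $v\in\hom(X,X\otimes X)$ is \emph{real} if $v^*$ is the same vertex with its legs bent. The real vertices form a real form of $\hom(X,X\otimes X)$, with inner product $v^*v'$. For a real unit vertex $v$, consider the rung
\[
H=(1\otimes v^*)(v\otimes1)\in\operatorname{End}(X\otimes X).
\]
It is self-adjoint, and $Hu=u$. We denote by $h_Z$ its action on $\hom(Z,X\otimes X)$, by $\tr$ the trace of a matrix, and by $\Tr$ the categorical trace. Closing $H$ gives a graph with a tadpole, and closing $H^2$ gives a theta graph with an extra bigon. Hence
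\begin{equation}\label{eq:moments}
\Tr H=0,\qquad \Tr H^2=\sum_Zd_Z\tr(h_Z^2)=d.
\end{equation}

\begin{proposition}[Gap]\label{prop:gap}
Suppose $Hv=tv$ with $t\geq0$. Then either
\begin{equation}\label{eq:SO3}
H=vv^*+\frac1{d-1}(uu^*-1),
\end{equation}
or $H$ has an eigenvalue at least $t^2/(1+t)$ on the orthogonal complement of the images of $u$ and $v$.
\end{proposition}

\begin{proof}
The hypothesis says that a triangle with three vertices $v$ equals $tv$. Closing $H^3$ gives a triangular prism. Removing its two triangles, we get $\Tr H^3=dt^2$.

Put $\gamma=1/(d-1)$ and $\tau=t+\gamma$. The operator $H+\gamma$ has eigenvalue $\gamma d$ on $u$ and eigenvalue $\tau$ on $v$. Let $K$ be its restriction to the complement. By \eqref{eq:moments},
\begin{align*}
\Tr K^2&=d+\gamma^2d^2-(\gamma d)^2-d\tau^2=d(1-\tau)(1+\tau),\\
\Tr K^3&=dt^2+3\gamma d+\gamma^3d^2-(\gamma d)^3-d\tau^3=d(1-\tau)(\tau^2+2\gamma).
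\end{align*}
Thus $\tau\leq1$. If $\tau=1$, then $K=0$, which is \eqref{eq:SO3}. Otherwise $K$ has an eigenvalue at least
\[
\frac{\Tr K^3}{\Tr K^2}=\frac{\tau^2+2\gamma}{1+\tau}\geq\frac{t^2}{1+t}+\gamma.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:comm}
Suppose \eqref{eq:SO3} holds. Then $A=\1\oplus X$ is a Q-system. If in addition $\theta_X=1$ and $d\notin\mathbb Z$, then it is commutative.
\end{lemma}

\begin{proof}
Let $\eta:\1\to A$ be the inclusion. Define a multiplication $m$ with unit $\eta$ whose components on $X\otimes X$ are $u^*$ and $\sqrt{d-1}\,v^*$. The component $X^{\otimes3}\to\1$ of associativity is the rotation invariance of $v$. After bending one leg, the component $X^{\otimes3}\to X$ reads
\[
1+(d-1)H=uu^*+(d-1)vv^*,
\]
which is \eqref{eq:SO3}. Since $mm^*=(d+1)1_A$, the algebra is a Q-system, and in particular a separable Frobenius algebra \cite{LRo97}.

The morphism
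\[
\Pi=\frac1{d+1}\,m(m\otimes1)(1\otimes c_{A,A})(m^*\eta\otimes1)
\]
is the idempotent onto a center of $A$. It fixes $\eta$, and it is the identity if and only if $A$ is commutative \cite[Section 2.4]{FFRS06}. Suppose $A$ is not commutative. As $X$ is simple, we then have $\Pi=\eta\eta^*$.

Let $m_\ell:A^{\otimes\ell}\to A$ be the iterated multiplication. Since $\theta_A=1$, naturality of the twist shows that $m_\ell$ is invariant under the full twist of any set of consecutive strands. These twists generate the pure braid group, so $m_\ell$ is invariant under all pure braids. Let $\phi=\eta^*m$ be the non-degenerate pairing on $A$. Then
\[
\phi\otimes\phi=\eta^*m_3(\Pi m\otimes1\otimes1)=\frac1{d+1}\,\eta^*m_6\,\sigma\,(m^*\eta\otimes1^{\otimes4}),
\]
where $\sigma$ is the braid moving the second strand past the third and fourth. A conjugate of a pure braid by $\sigma$ is pure. Hence $\phi\otimes\phi$ is invariant under all pure braids on four strands, and in particular under $1\otimes c_{A,A}^2\otimes1$. By non-degeneracy, $c_{A,A}^2=1$. So $X$ generates a symmetric fusion category, and $d$ is an integer by Deligne's theorem \cite{Del02}. This is a contradiction.
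\end{proof}

\begin{theorem}\label{thm:criterion}
Suppose that $\theta_X=1$, that $d\notin\mathbb Z$, and that
\begin{enumerate}
\item every simple summand $Z\neq\1,X$ of $X\otimes X$ has $d_Z\geq36d$;
\item $\tr h_X>(k+2)/6$ for every real unit vertex.
\end{enumerate}
Then $\1\oplus X$ is a connected \'etale algebra.
\end{theorem}

\begin{proof}
Let $\Tet(v_1,v_2,v_3,v_4)$ be the value of the tetrahedron with these real vertices, divided by $d$. It is invariant under even permutations of its arguments, and odd permutations conjugate it. So it is real and independent of the order when two arguments coincide. The matrix entries of $h_X$ are $w_1^*Hw_2=\Tet(v,v,w_1,w_2)$.

Choose a real unit vertex $v$ that maximizes $t=\Tet(v,v,v,v)$. Let $w$ be a real unit vertex orthogonal to $v$. Evaluating the tetrahedron at $v+sw$, we obtain
\[
t+4s\Tet(v,v,v,w)+6s^2\Tet(v,v,w,w)+O(s^3)\leq t(1+s^2)^2
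\]
as $s\to0$. Therefore $Hv=tv$, and the other eigenvalues of $h_X$ are at most $t/3$. It follows that $\tr h_X\leq(k+2)t/3$, so $t>1/2$ by (2). Consequently
\[
\frac{t^2}{1+t}>\frac t3>\frac16 .
\]
By (1) and \eqref{eq:moments}, the eigenvalues of $h_Z$ are at most $1/6$ for $Z\neq\1,X$. This excludes the second alternative of Proposition \ref{prop:gap}, and Lemma \ref{lem:comm} applies.
\end{proof}

The following lemma relates condition (2) to the modular data.

\begin{lemma}\label{lem:handcuff}
Suppose $\cC$ is modular and $U$ is a simple object with $\hom(U,X\otimes U)=0$. Then $\sum_Z\tr(h_Z)\,\sS_{ZU}=0$.
\end{lemma}

\begin{proof}
Compose $H$ with a $U$-colored circle around both strands, and take the trace. The result is a non-zero multiple of the sum in question. On the other hand, closing the left strand to the left and the right strand to the right turns $H$ into two loops joined by the rung. The left loop bounds a disk which the $U$-circle pierces once. A neighborhood of this disk contains a morphism in $\hom(U,X\otimes U)$, so the graph vanishes.
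\end{proof}

\section{Functions on Projective Space}\label{sec:proj}

In the rest of the paper, $\cC$ is a unitary modular category of type $\GL_r(\eps)$, and $\eps$ is sufficiently large in terms of $r$. We verify the hypotheses of Theorem \ref{thm:criterion} for $X=[(r-1,1)]$.

\begin{lemma}\label{lem:square}
The multiplicities in $X\otimes X$ are $O(1)$, and that of $X$ is $2$. Every simple summand $Z\neq\1,X$ has $d_Z\geq(1+o(1))\eps\, d_X$.
\end{lemma}

\begin{proof}
The multiplicity of $Z$ is $\sum_U\alpha_U\chi_U(X)^2\overline{\sS_{ZU}}$. The labels $U$ with given $(\delta,e,j)$ contribute $O(\eps^{-\delta-e+2(j-1)})$. By \eqref{eq:ineq}, the exponent is at most $-(j-1)(j-2)/2\leq0$. This proves the first claim.

Now consider
\[
\langle X\otimes X,U_{y,z}\rangle=\sum_U\alpha_U^2\,\chi_U(X)^2\,\overline{\chi_U(U_{y,z})}.
\]
By \eqref{eq:bound}, the labels with given $(\delta,e,j)$ contribute $O(\eps^{-\delta-2e+3(j-1)})$. By \eqref{eq:ineq}, this is $o(1)$ unless $U$ is regular or $(\delta,e,j)=(1,1,2)$. The regular labels contribute
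\[
\frac1{r!}\sum_{w\in S_r}(\fix(w)-1)^2\sum_{w(i)=i}\frac1{|T_w|}\sum_{x\in T_w}\beta(p_i,x)+o(1).
\]
This is $o(1)$ if $(y,z)\neq(0,0)$. It is $2+o(1)$ otherwise, because the first three moments of $\fix$ are $1,2,5$.

The labels of the second kind lie over $x=(s,s,x')$, where $s\in P$, $\lambda_s=(2)$, and $x'$ is a regular point of $T_{w'}$ for some $w'\in S_{r-2}$. For these labels
\[
\alpha_U^2\sim\eps^{-4}|T_{w'}|^{-1},\qquad\chi_U(X)^2\,\overline{\chi_U(U_{y,z})}=\eps^3(\beta(p_1,x)+o(1)).
\]
Up to $o(1)$, their contribution is thus the average of $\beta(p_1,x)$ over $w'$ and over the subgroup $\{x_1=x_2\}$ of $P^2\times T_{w'}$. This subgroup is the fixed group of the isometry $(1\,2)$. Its annihilator is therefore the image of $1-(1\,2)$, which consists of the points $(s,-s,0,\ldots,0)$. Since $r\geq3$, the point $p_1=(y,z,\ldots,z)$ has this form only if $y=z=0$.

As $\langle X\otimes X,U_{y,z}\rangle$ is an integer, it equals $3$ for $y=z=0$ and $0$ otherwise. So $X$ has multiplicity $2$. The labels with $e(Z)\geq\binom{r-1}2$ are exactly the summands of the objects $U_{y,z}$. Hence every summand $Z\neq\1,X$ of $X\otimes X$ has $e(Z)\leq e(X)-1$, and Lemma \ref{lem:values} gives the last claim.
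\end{proof}

\begin{lemma}\label{lem:FS}
We have $\nu_2(X)=1$, and the rotation acts trivially on $\hom(\1,X^{\otimes3})$.
\end{lemma}

\begin{proof}
Let $m\in\{2,3\}$ and $f=\sS\sT^m\sS\1$. For each $w$ we have $\sum_x|f(w,x)|^2=1$. The value $f(w,x)$ is a Gauss sum of $Q^m$ divided by $|T_w|$. The radical of $\beta^m$ is the $m$-torsion of $T_w$, so $|f(w,x)|^2\leq m^{2r}/|T_w|$. Hence the singular points carry mass $o(1)$. Since $\chi_U(A)\geq0$, we may discard the singular labels in \eqref{eq:FS} to get
\[
\nu_m(X)+1=\sum_U|f_U|^2\chi_U(A)\geq\frac1{r!}\sum_w\fix(w)-o(1)=1-o(1).
\]
Now $\nu_2(X)=\pm1$. The real number $\nu_3(X)$ is a sum of two cube roots of unity, so it is $2$ or $-1$. The negative values are excluded.
\end{proof}

\begin{lemma}\label{lem:trace}
We have $\tr h_X=1+o(1)$, uniformly in the real unit vertex.
\end{lemma}

\begin{proof}
Let $U$ be a regular label over $T_w$, where $w$ is an $r$-cycle. Then
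\[
\langle A\otimes U,U\rangle=\sum_V|\sS_{UV}|^2\chi_V(A).
\]
If $\sS_{UV}\neq0$, the coordinates of $V$ form a single $\eps$-orbit. If also $\chi_V(A)\neq0$, then $V=[(s,\ldots,s);\lambda]$ with $s\in P$. In that case $|\sS_{UV}|\leq|T_w|^{-1/2}$, since $|\psi^\lambda(w)|\leq1$. So the sum is at most $n|T_w|^{-1}\sum_\lambda\kappa(\lambda)=1+o(1)$, and therefore $\hom(U,X\otimes U)=0$.

Put $h=\sum_Z\tr(h_Z)Z$. By Lemma \ref{lem:handcuff}, $(\sS h)_U=0$ for all such $U$. By Lemma \ref{lem:square} and \eqref{eq:moments},
\[
\|h-\1-\tr(h_X)X\|=o(1),\qquad\|h\|=O(1).
\]
Let $\xi=\sum_\lambda\psi^\lambda(w)[\lambda]=\1-X+\cdots$, a class function supported on the $r$-cycles. Then $\sS\xi$ is also supported on the $r$-cycles, and its singular part has norm $o(1)$. Hence
\[
1-\tr h_X=\langle h,\xi\rangle+o(1)=\langle\sS h,\sS\xi\rangle+o(1)=o(1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:proj}
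The object $A=\1\oplus X$ is a connected \'etale algebra.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:square}, \ref{lem:FS} and \ref{lem:trace}, Theorem \ref{thm:criterion} applies with $k=2$.
\end{proof}

\begin{remark}
For $r=2$, the non-trivial summands of $X\otimes X$ have dimensions comparable to $d_X$. So condition (1) of Theorem \ref{thm:criterion} fails in that case.
\end{remark}

\section{Branching Rules}\label{sec:branch}

Fix an \'etale algebra structure on $A$, with branching matrix $b$. We compare the modular invariant $\mathsf Z=bb^t$ with the operator $\mathsf Z_*$ that multiplies $f(w,x)$ by $\fix(w)$. This operator commutes with $\sS$ and has norm $r$. On a label, it removes a box from some $\lambda_s$ with $s\in P$ and adds a box to the result, in all possible ways. So it is a symmetric matrix with non-negative integer entries.

\begin{lemma}\label{lem:radical}
Suppose $J\subset T_w$ is a subgroup defined by some equations $x_i=x_{i'}$. Then the radical of $\beta|_J$ has order $O(1)$.
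\end{lemma}

\begin{proof}
On $T_w$, the equation $x_i=x_{i'}$ implies $x_{w(i)}=x_{w(i')}$. So $J$ consists of the points which are constant on the blocks of a $w$-invariant set partition. Let $w_0$ permute the blocks as $w$ does and be increasing on each block. Let $\Gamma$ be the group of permutations that commute with $w_0$ and preserve each block. It is transitive on each block, so $J=T_{w_0}^\Gamma$. The annihilator of $J$ in $T_{w_0}$ is $\sum_{g\in\Gamma}(1-g)T_{w_0}$, which is killed by $\sum_g g$. Hence the radical is killed by $|\Gamma|$, and lies in the $r!$-torsion of $\bT^r$.
\end{proof}

\begin{proposition}\label{prop:upper}
For every label $U$ we have $\mathsf Z_{UU}\leq(\mathsf Z_*)_{UU}$. If equality holds, then $\mathsf ZU=\mathsf Z_*U$.
\end{proposition}

\begin{proof}
Let $f$ be a unit vector in the span of two labels, and write $\sS f=g_{\mathrm{reg}}+g_{\mathrm{sing}}$. By Lemma \ref{lem:norm},
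\[
\|b^tg_{\mathrm{reg}}\|^2\leq\langle\mathsf Z_*g_{\mathrm{reg}},g_{\mathrm{reg}}\rangle\leq\langle\mathsf Z_*\sS f,\sS f\rangle=\langle\mathsf Z_*f,f\rangle .
\]

On singular labels $\chi_U(A)$ can be large, so we first apply $\sS\sT$. By inclusion and exclusion, $g_{\mathrm{sing}}(w,\cdot)$ is a sum of $O(1)$ terms. Each term is $O(\eps^{-r/2})$ times a character of a subgroup $J$ as in Lemma \ref{lem:radical}, extended by zero, where $|J|=O(\eps^{r-1})$. By that lemma, any Gauss sum of $Q|_J$ twisted by a character is $O(|J|^{1/2})$. Therefore all values of $\sS\sT g_{\mathrm{sing}}$, and hence all its coefficients, are $O(\eps^{-(r+1)/2})$. By \eqref{eq:ineq} and \eqref{eq:bound}, $\sum_U\chi_U(A)=O(\eps^r)$. Lemma \ref{lem:norm} now gives
\[
\|b^tg_{\mathrm{sing}}\|^2=\|b^t\sS\sT g_{\mathrm{sing}}\|^2=O(\eps^{-1}).
\]

Since $\langle\mathsf Zf,f\rangle=\|b^t\sS f\|^2$, every principal $2\times2$ submatrix of $\Delta=\mathsf Z_*-\mathsf Z$ is bounded below by $-o(1)$. The entries of $\Delta$ are integers and $\Delta_{VV}\leq r$. So $\Delta_{UU}\geq0$. If $\Delta_{UU}=0$, then $\Delta_{UV}^2=o(1)$, and hence $\Delta_{UV}=0$, for all $V$.
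\end{proof}

\begin{theorem}\label{thm:young}
For every class function $\psi$ on $S_r$ we have $\mathsf Z\psi=\fix\cdot\,\psi$.
\end{theorem}

\begin{proof}
Order the partitions of $r$ lexicographically. For $\nu\vdash r-1$, let $\nu^+$ be obtained by adding a box to the first row. It is the largest $\lambda$ with $\nu\nearrow\lambda$. By descending induction on $\lambda$, we construct distinct simple local modules $M_\nu$ for $\nu^+\geq\lambda$ such that
\[
\alpha'(M_\nu)=\frac{a(\nu)}{\sqrt n},\qquad b^t[\lambda]=\sum_{\nu\nearrow\lambda}M_\nu,\qquad\mathsf Z[\lambda]=\mathsf Z_*[\lambda].
\]

Suppose this has been done for all $\mu>\lambda$. Then $\langle b^t[\lambda],b^t[\mu]\rangle=(\mathsf Z_*)_{\lambda\mu}$ is the number of $\nu$ with $\nu\nearrow\lambda$ and $\nu\nearrow\mu$. The vectors $b^t[\nu^+]$ with $\nu^+>\lambda$ are unitriangular in the $M_\nu$ already constructed, so they have the same span. It follows that
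\[
b^t[\lambda]=\sum_{\nu\nearrow\lambda,\ \nu^+>\lambda}M_\nu+R,
\]
where $R$ is a local module containing none of the $M_\nu$ already constructed.

By \eqref{eq:dims} and \eqref{eq:chi}, we have $\alpha'(b^t[\lambda])=n^{-1/2}\sum_{\nu\nearrow\lambda}a(\nu)$. So $R=0$ if $\lambda$ is not of the form $\nu^+$, and $\alpha'(R)=n^{-1/2}a(\nu)>0$ if $\lambda=\nu^+$. In both cases
\[
\mathsf Z_{\lambda\lambda}=\|b^t[\lambda]\|^2\geq\#\{\nu:\nu\nearrow\lambda\}=(\mathsf Z_*)_{\lambda\lambda}.
\]
By Proposition \ref{prop:upper}, equality holds and $\mathsf Z[\lambda]=\mathsf Z_*[\lambda]$. If $\lambda=\nu^+$, equality also shows that $R$ is simple, and we put $M_\nu=R$.
\end{proof}

\begin{proposition}\label{prop:line}
For every $y\in P$ there is an invertible local $A$-module $L_y$ with underlying object $U_{y,0}$. It centralizes $b^t[\lambda]$ for all $\lambda$.
\end{proposition}

\begin{proof}
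Take $L_0=A$. Let $y\neq0$ and $U=U_{y,0}$. Since $d_U=d_A$, equations \eqref{eq:dims} and \eqref{eq:chi} show that $b^tU$ has dimension $\chi_U(A)=f(\eps)$, where $f(t)=2+t+\cdots+t^{r-2}$.

Suppose $b^tU$ is simple. Then $f(\eps^{-1})/f(\eps)$ is a unit, so $f(\eps)$ divides $f^*(\eps)$, where $f^*(t)=t^{r-2}f(t^{-1})$. We have $f-f^*=1-t^{r-2}$, and $f$ takes only the values $2$ and $r$ at the roots of this polynomial. So $f$ and $f^*$ are coprime, and $f(\eps)$ divides their resultant. This is impossible for large $\eps$, as the norm $f(\eps)f(\eps^{-1})$ tends to infinity.

Hence $\mathsf Z_{UU}\geq2$. On the other hand $\mathsf Z_*U=2U+U'$, where $U'$ is the label with $(r-1)$ replaced by $(r-2,1)$. By Proposition \ref{prop:upper}, $b^tU$ is a sum of two simple modules whose underlying objects add up to $2U+U'$. Both contain $U$, so one of them has underlying object $U$. It has dimension $1$, and we call it $L_y$.

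Finally, $b\,\sS'L_y=\sS U_{y,0}$ and $b\,\sS'\1'=\sS A$ have the same coefficient at $[\lambda]$, by \eqref{eq:chi} with $x=0$. That is,
\[
\sum_Mb_{\lambda M}\,\alpha'_M\,\chi'_M(L_y)=\sum_Mb_{\lambda M}\,\alpha'_M .
\]
So $\chi'_M(L_y)=1$ for every simple summand $M$ of $b^t[\lambda]$.
\end{proof}

\section{Functions on the Flag Variety}\label{sec:flag}

\begin{theorem}\label{thm:flag}
The object $B=\bigoplus_\lambda\dim(\lambda)[\lambda]$ is a connected \'etale algebra. It can be chosen to contain $A$ and to centralize every $L_y$ in $\cC_A^0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:induction} and Theorem \ref{thm:young}, $E_A^k(\1)$ is an \'etale algebra whose underlying object is the character $\fix^k$. It is a direct sum of
\[
N_k=\frac1{r!}\sum_w\fix(w)^k
\]
connected \'etale algebras. Their underlying objects are characters $\psi_1,\ldots,\psi_{N_k}$ of $S_r$, each containing the trivial character once.

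The coefficient of $\sS\psi_i$ at a regular label over $T_w$ is $\psi_i(w)|T_w|^{-1/2}$. Such labels exist for every $w$, so $\psi_i\geq0$ by \eqref{eq:dims}. Since $\sum_w\psi_i(w)=r!$, we have $\psi_i(1)\leq r!$, with equality only for the regular character. The average of the integers $\psi_i(1)$ is $r^k/N_k$, which tends to $r!$ as $k\to\infty$. So for large $k$ some $\psi_i$ is the regular character.

As an object of $\cC_A^0$, the corresponding component is a summand of $b^t(\fix^{k-1})$. It centralizes $L_y$ by Proposition \ref{prop:line}.
\end{proof}

Fix such an algebra $B$. From now on $F$, $b$ and the primes refer to $B$. The function $\sS B$ equals $r!\,n^{-r/2}$ for $w=1$ and vanishes otherwise. By \eqref{eq:dims}, $\dim\cC_B^0=n^r$, and $b^tU\neq0$ if and only if $U=[x;(\lambda_s)]$ with $x\in T_0$. In that case $b^tU$ has dimension
\[
|S_r\cdot x|\prod_s\dim(\lambda_s)\leq r!.
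\]
In particular $b^tB$ has dimension $\sum_\lambda\dim(\lambda)^2=r!$. It contains the unit $\langle B,B\rangle=r!$ times, so
\begin{equation}\label{eq:trivial}
F(B)^{\loc}=r!\cdot\1'.
\end{equation}
Hence $\sS B$ is an eigenvector of the non-negative matrix $bb^t$ with eigenvalue $r!$. It is positive at every non-zero row, so $\|bb^t\|=r!$ by the Perron--Frobenius theorem. Thus
\begin{equation}\label{eq:short}
\|bM\|^2\leq r!\quad\text{for every simple local module }M.
\end{equation}

\begin{lemma}\label{lem:invertible}
For every $y\in P$, the module $b^tU_{y,0}$ is a sum of invertible objects.
\end{lemma}

\begin{proof}
The $B$-module $L=B\otimes_AL_y$ is invertible and local, and its underlying object contains $U_{y,0}$. So it suffices to show that every simple local subobject $M$ of $F(L)$ is invertible, where $F$ is applied to the underlying object.

The algebra $F(B)$ in $\cC_B$ is separable, and $F(L)$ is an invertible bimodule over it. Since $F$ is central, $B$ is commutative and $L$ is local, the left and right actions of $\hom(\1',F(B))$ agree on $F(B)$ and on $F(L)$. Decomposing by its minimal idempotents, we get $F(B)=\bigoplus_iR_i$ and $F(L)=\bigoplus_iK_i$. Here $R_i$ is a connected separable algebra and $K_i$ is an invertible $R_i$-bimodule, so $\dim K_i=\dim R_i$. By \eqref{eq:trivial}, $R_i^{\loc}=\1'$.

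Choose $i$ such that $M$ embeds in $K_i$. As $M^*\otimes M$ is local,
\[
\operatorname{End}_{R_i}(M\otimes R_i)\cong\hom(M^*\otimes M,R_i)\cong\bC .
\]
So the module $M\otimes R_i$ is simple, and its non-zero map to $K_i$ is injective. Comparing dimensions gives $\dim M=1$.
\end{proof}

\begin{theorem}\label{thm:pointed}
The category $\cC_B^0$ is pointed of dimension $n^r$. Its twists, counted with multiplicity, are the values of $Q$ on $T_0$. If $n$ is odd, then $\cC_B^0\simeq\cC(T_0,Q)$.
\end{theorem}

\begin{proof}
Let $\cG$ be the group of invertible local modules. Each simple local module $M$ defines a character $\chi'_M|_{\cG}$ of $\cG$. We first show that $\cG$ is large.

By Lemma \ref{lem:invertible}, the character $\chi'_M|_{\cG}$ determines the function
\[
y\longmapsto\chi'_M(b^tU_{y,0})=\frac1{\alpha'_M}\sum_Vb_{VM}\,\alpha_V\,\chi_V(U_{y,0})
\]
on $P$. Let $\iota_i:P\to T_0$ be the $i$-th coordinate inclusion. By \eqref{eq:chi}, this function is a positive combination of the characters $y\mapsto\beta(\iota_i(y),x)^{-1}$, where $1\leq i\leq r$ and $x$ runs over the points underlying the labels in $bM$. By \eqref{eq:short}, at most $r\cdot r!$ characters occur. Since $\beta$ is non-degenerate, a point $x\in T_0$ is determined by its $r$ characters. So each character of $\cG$ accounts for at most $(r\cdot r!)^r$ points. Every point of $T_0$ occurs for some $M$, and therefore
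\[
|\cG|\geq\frac{n^r}{(r\cdot r!)^r}.
\]

By \eqref{eq:alpha} and the identity $\sum_{\lambda\vdash m}\dim(\lambda)a(\lambda)=n^{-m/2}$, a label $V$ over $T_0$ has $\alpha_V\leq n^{-r/2}$, with equality if $V$ is regular. Moreover $\alpha(bM)=n^{-r/2}\dim M$ by \eqref{eq:dims}. So $\|bM\|^2\geq2$ if $M$ is not invertible. If $L$ is invertible, then $bL$ is a single regular label unless it contains a singular one. There are $O(\eps^{r-1})$ singular labels, each lying in at most $r!$ simple local modules. Together with \eqref{eq:short}, this gives
\[
\frac1{|\cG|}\sum_{L\in\cG}\|bL\|^2=1+o(1).
\]
On the other hand $\|bL\|=\|b\,\sS'L\|$. By the orthogonality of the characters of $\cG$, the same average equals
\[
\sum_V\frac1{|\cG|}\sum_{L\in\cG}\Big|\sum_Mb_{VM}\,\alpha'_M\,\chi'_M(L)\Big|^2\geq\sum_M(\alpha'_M)^2\|bM\|^2\geq2-\frac{|\cG|}{n^r}.
\]
Hence $|\cG|>n^r/2$. As $|\cG|$ divides $\dim\cC_B^0=n^r$, the category is pointed.

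For every integer $k$ we have
\[
\frac1{n^r}\sum_{L\in\cG}\theta_L^k=\langle\sT'^k\sS'\1',b^t\sS\1\rangle=\langle\sT^k\sS B,\sS\1\rangle=\frac1{n^r}\sum_{x\in T_0}Q(x)^k .
\]
So the two quadratic forms take the same values with the same multiplicities, and the same is then true of their $p$-primary parts.

For odd $p$, a non-degenerate quadratic form on a $p$-group is an orthogonal sum of forms on groups $(\mathbb Z/p^a)^{r_a}$. It is classified by the ranks $r_a$ and the quadratic characters of the discriminants \cite{Wal63}. The absolute values of the Gauss sums of its $p^i$-th powers determine the ranks. Their phases, for $i=a-1$ and decreasing $a$, then determine the discriminants one at a time. This proves the last statement.
\end{proof}

\begin{corollary}
The category $\cC$ is Witt equivalent to a pointed modular category. If $n$ is odd, then
\[
\cC\boxtimes\cC(T_0,Q^{-1})\simeq\mathcal Z(\cC_B),
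\]
and $\cC$ is a Drinfeld center if and only if $(T_0,Q)$ has a Lagrangian subgroup.
\end{corollary}

\begin{proof}
Apply \eqref{eq:center} and Theorem \ref{thm:pointed}. A modular category is a Drinfeld center if and only if its Witt class is trivial. For a pointed category, this holds if and only if the metric group has a Lagrangian subgroup \cite[Section 5]{DMNO13}.
\end{proof}

\end{document}
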